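\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Three-fermion quantum breathers and their trapping in the attractive Hubbard chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the attractive Hubbard chain with $N$ fermions of one kind and a single fermion of the other, with mass ratio $m_e$. For every coupling, we prove that a three-fermion breather exists throughout the Brillouin zone if $m_e>1$. If $m_e\le1$, the ground state energy is that of a pair and $N-1$ free fermions, for all $N$. The same critical ratio governs trapping: a weak attractive impurity localizes all three fermions if $m_e>1$, and leaves the third unbound if $m_e<1$. For $m_e\le1/2$, no profile of the attraction binds more than the pair, whatever its strength and whatever $N$.
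\end{abstract}

\noindent\textbf{Keywords:} Quantum breathers, Hubbard model, Trions, Impurities

\section{Introduction}

In a translationally invariant quantum lattice, a breather is a band of states in which several quanta move together. A defect can pin such a cluster to one place. Eilbeck and Palmero \cite{EP} studied this for the attractive fermionic Hubbard model by diagonalizing small rings. With one fermion of each kind, they found that impurities, twists and bends localize the pair. With a third fermion, at mass ratios $m_e=1$ and $0.2$, they found the pair on the impurity and the remaining fermion spread over the ring. Their calculation leaves open when, on a long chain, additional fermions belong to the trapped breather.

Most later work concerns the homogeneous chain. For equal masses, the Bethe ansatz gives no cluster larger than the pair \cite{Tak}. Orso, Burovski and Jolicoeur \cite{OBJ} solved the three-body equation of Mattis \cite{Mat} numerically at zero momentum, and analytically for infinite mass ratio or infinite coupling. They found a three-fermion bound state, or trion, whenever the two identical fermions are the heavier ones. The same threshold was found numerically in the continuum \cite{KMS}. Rigorous critical mass ratios have been obtained in the strong coupling limit; see \cite{AKK,AED} and the references there. Goto \cite{Goto} has recently proved energy bounds for all particle numbers at equal masses, which are sharp for equal populations.

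Lakaev and Lakaev \cite{LL} state that a trion exists for all masses and momenta. This is incompatible with Theorem 2 below when $m_e\le1$ and the momentum is zero. The argument in the arXiv version produces a vector on which the Birman--Schwinger form is less than $-1$, whereas a bound state requires the eigenvalue $+1$. It therefore does not establish existence for $m_e>1$ either.

Here we work on the infinite chain, with no restriction on the coupling. We prove that the critical ratio is exactly one, and we extend the existence of the trion to every momentum and its absence to clusters of every size. We then determine which cluster an impurity traps. To our knowledge, the results on trapping have no earlier counterpart.

Section 2 introduces the model. Section 3 treats the homogeneous chain, and Section 4 the trapping of three fermions by weak defects. In Section 5 we allow any number of quanta and impurities of any strength. Section 6 contains our conclusions.

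\section{The model}

The Hamiltonian is that of \cite{EP}, with unit hopping for the fermions of type $a$:
\begin{equation}
H=-\sum_{j\in\mathbb Z}\Big[\gamma_j a_j^\dag a_jb_j^\dag b_j
+a_j^\dag(a_{j-1}+a_{j+1})+m\,b_j^\dag(b_{j-1}+b_{j+1})\Big].
\end{equation}
The $\gamma_j\ge0$ are bounded, and we abbreviate $m_e$ to $m>0$. Thus $m>1$ means that the $a$ fermions are heavier.

We take $N_a=N$ and $N_b=1$. A state is a function $\Psi(x_1,\dots,x_N;y)$, antisymmetric in the $x_i$. It is determined by its values on the ordered sector $x_1<\dots<x_N$, where the off-diagonal elements of $H$ are nonpositive. Let $E_N$ be the bottom of the spectrum. Placing $N-1$ fermions in wide, distant wave packets gives
\begin{equation}\label{triv}
E_N\le E_1-2(N-1).
\end{equation}
Equality means that nothing more than the pair is bound in the ground state.

For $\gamma_j=\gamma>0$, a pair of momentum $Q$ has the wave function
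$e^{i\varphi x+i\psi y}r^{|x-y|}$, with $\varphi+\psi=Q$ and energy $-\sigma\rho$. Here $0<r<1$ and
\begin{equation}\label{pair}
1+me^{-iQ}=\sigma e^{-i\varphi},\qquad
g=r^{-1}-r=\gamma/\sigma,\qquad \rho=r^{-1}+r,
\end{equation}
with $\sigma>0$ unless $m=1$ and $Q=\pi$. It follows that
\[
\sin\varphi=m\sin\psi,\qquad \sigma=\cos\varphi+m\cos\psi,\qquad \rho^2=g^2+4 .
\]
For $N=2$, let $H_K$ be the block of $H$ with total momentum $K$. Its continuum of one pair and one free fermion begins at
\begin{equation}\label{thr}
\Theta(K)=\min_k\Big[-2\cos k-\sqrt{\gamma^2+4|1+me^{i(K-k)}|^2}\,\Big].
\end{equation}

We shall also use the Birman--Schwinger principle. Write $H=H_0-P^\dag\Gamma P$, where $P$ removes a pair from a site $y$ and $\Gamma$ multiplies by $\gamma_y$. For $E=-2N-2m-\mu$ with $\mu>0$,
\begin{equation}\label{BS}
H\ge E\iff \Gamma^{1/2}\mathcal K\,\Gamma^{1/2}\le1,\qquad
\mathcal K=P(H_0-E)^{-1}P^\dag .
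\end{equation}
The operator $\mathcal K$ acts on functions of $y$ and of the $N-1$ remaining positions.

Put $\omega(p)=2-2\cos p$, and normalize all momentum integrals by $2\pi$. For $N=1$, $\mathcal K$ is multiplication by
\[
G(Q,\mu)=\int\frac{dq}{\mu+\omega(q)+m\omega(Q-q)} .
\]
For $N=2$ and total momentum $K$, let $p$ be the momentum of the unpaired fermion. Then $\mathcal K=D-X$, where \cite{Mat,OBJ}
\begin{gather}
D(p)=G(K-p,\mu+\omega(p)),\qquad
(X\chi)(p)=\int\frac{\chi(q)\,dq}{A(p,q)},\label{DX}\\
A(p,q)=\mu+\omega(p)+\omega(q)+m\omega(K-p-q).\nonumber
\end{gather}
At fixed $K$ these formulas hold whenever $A>0$. For $E<\Theta(K)$ we have $\gamma D<1$, and $X$ is compact. Hence the spectrum of $H_K$ below $\Theta(K)$ is discrete.

\section{Breathers in the homogeneous chain}

Throughout this section $\gamma_j=\gamma>0$.

\subsection{Heavy majority fermions}

\begin{theorem}
If $m>1$, then $H_K$ has an eigenvalue below $\Theta(K)$ for every $K$ and every $\gamma>0$.
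\end{theorem}

\begin{proof}
We construct two trial functions at the threshold and calculate their $2\times2$ energy matrix exactly.

Let $k$ be a minimizer in (\ref{thr}), and use (\ref{pair}) with $Q=K-k$. Then $\Theta=-2\cos k-\sigma\rho$, and stationarity in $k$ gives
\begin{equation}\label{stat}
\rho\sin k=2\sin\varphi .
\end{equation}
Define
\[
\nu=k-\varphi,\qquad n=\rho-2\cos\nu>0,\qquad
\lambda=m\cos\psi-\cos\varphi,\qquad
u=\frac{e^{-i\nu}-r}{1-re^{-i\nu}} .
\]
We have
\begin{equation}\label{lam}
me^{i\psi}=\lambda+e^{i\varphi},\qquad \sigma=\lambda+2\cos\varphi,\qquad \lambda\sigma=m^2-1 .
\end{equation}
Also $|u|=1$ and $nu=\rho\cos\nu-2-ig\sin\nu$. With $h=\rho\cos k-2\cos\varphi$, equation (\ref{stat}) gives $n=h\cos k$, $\rho\cos\nu-2=h\cos\varphi$ and $\sin\nu=-\frac12h\sin k$. Therefore
\begin{equation}\label{u}
u\cos k=\cos\varphi+\tfrac i2\,g\sin k .
\end{equation}

Let $z_i=x_i-y$ and $w(z)=r^{|z|}$. Let $\xi_\pm(z)=e^{i\nu z}-w(z)$ for $\pm z>0$, and $\xi_\pm(z)=0$ otherwise. The trial functions, of total momentum $K$, are
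\[
\Psi_\pm=e^{i\varphi(x_1+x_2)+i(\psi+\nu)y}
\big[w(z_1)\xi_\pm(z_2)-w(z_2)\xi_\pm(z_1)\big].
\]
Set $B_{ij}=\langle\Psi_i,(H_K-\Theta)\Psi_j\rangle$, summing over $x_1<x_2$ at $y=0$. The functions $\Psi_\pm$ are bounded, and the calculation below shows that $(H_K-\Theta)\Psi_\pm$ decay exponentially. So these sums converge.

\emph{Row sums.} The function $\Psi_++\Psi_-$ is the antisymmetrized product of the pair and the plane wave $e^{ikx}$. Applying $H_K-\Theta$ leaves only the interaction of the plane wave with the $b$ fermion. The result has the form of $\Psi_\pm$, with $\xi_\pm$ replaced by $-\gamma\delta_{z,0}$. Since $\xi_\pm(0)=0$ and
\begin{equation}\label{sum}
\langle\xi_+,w\rangle=\sum_{t\ge1}(e^{-i\nu t}-r^t)r^t=u/g,
\end{equation}
we obtain
\begin{equation}\label{rows}
B_{++}+B_{+-}=\sigma u,\qquad B_{--}+B_{-+}=\sigma\bar u .
\end{equation}

\emph{Diagonal elements.} Remove the factor $e^{i\varphi(x_1+x_2)+i\psi y}$, so that the hopping amplitudes become $e^{\pm i\varphi}$ and $me^{\pm i\psi}$. For $x_1\le x_2$, what remains of $\Psi_+$ is
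\[
\Phi=\begin{cases}T-V,& y\le x_1,\\ T-U,& x_1\le y\le x_2,\\ 0,& y\ge x_2,\end{cases}
\]
where
\[
T=r^{|x_1-y|}e^{i\nu x_2},\qquad U=r^{x_2-x_1}e^{i\nu y},\qquad V=r^{x_2-y}e^{i\nu x_1}.
\]
The function $T$ solves the eigenvalue equation for $y\ne x_2$, and $(H_0-\Theta)V=0$. Moreover
\[
(H_0-\Theta)U=\big[\sigma\rho+2\cos k-2\rho\cos\varphi-2m\cos(\psi+\nu)\big]U=\lambda nU .
\]
Thus $(H-\Theta)\Phi$ equals $-\lambda nU$ for $x_1<y<x_2$, and vanishes for $y<x_1$ and for $y>x_2$. At $y=x_2$ it is $O(r^{x_2-x_1})$, and these points do not contribute to $B_{++}$.

At $y=x_1$, the hops $x_1\to x_1-1$ and $y\to y+1$ see $U$ in place of $V$. There $(H-\Theta)\Phi=dV$, with
\begin{align*}
d&=\gamma+e^{-i\varphi}(r-e^{-i\nu})+me^{i\psi}(e^{i\nu}-r^{-1})\\
&=\lambda(e^{i\nu}-r)+g\cos\varphi+i(2\sin k-\rho\sin\varphi)\\
&=\lambda(e^{i\nu}-r)+g\bar u\cos k .
\end{align*}
We have used (\ref{lam}), then (\ref{stat}) and (\ref{u}).

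Now sum over $x_1=-s\le0$ and $x_2=t\ge1$. From (\ref{sum}) and $\sum_{s\ge1}r^{2s}=r/g$,
\[
B_{++}=\frac ug\Big(d-\frac{\lambda nr}{g}\Big)=\frac{\lambda n}{g^2}+\cos k=:\beta .
\]
The second equality follows from $g(e^{i\nu}-r)-nr=r^{-1}e^{i\nu}(1-re^{-i\nu})^2=n/u$. Spatial reflection combined with complex conjugation exchanges $\Psi_+$ and $\Psi_-$, so $B_{--}=\beta$ as well.

\emph{The determinant.} By (\ref{rows}), $B$ is Hermitian and
\[
\det B=\beta^2-|\sigma u-\beta|^2=\sigma(2\beta\,\mathrm{Re}\,u-\sigma).
\]
Substituting $n\,\mathrm{Re}\,u=\rho\cos\nu-2$ and $\cos k\,\mathrm{Re}\,u=\cos\varphi$ gives
\begin{equation}\label{det}
\det B=\frac{\sigma\lambda\,(2\rho\cos\nu-4-g^2)}{g^2}=-(m^2-1)\,\frac{\rho n}{g^2}.
\end{equation}
For $m>1$, some combination $\Psi$ of $\Psi_\pm$ therefore has $\langle\Psi,(H_K-\Theta)\Psi\rangle<0$.

To make it normalizable, multiply by $F=e^{-\varepsilon|x_2-x_1|}$. Then
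\begin{multline}\label{ims}
\langle F\Psi,(H_K-\Theta)F\Psi\rangle=\mathrm{Re}\,\langle F^2\Psi,(H_K-\Theta)\Psi\rangle\\
-\frac12\sum_{c,c'}(H_K)_{cc'}(F_c-F_{c'})^2\,\bar\Psi_c\Psi_{c'},
\end{multline}
where $c,c'$ label configurations. The sum of $|\Psi|^2$ over the configurations with a given $x_2-x_1$ is bounded uniformly in that distance. Hence the last term is $O(\varepsilon)$, while the first tends to a negative limit. The variational principle completes the proof.
\end{proof}

\subsection{Light majority fermions}

\begin{theorem}
For every $\gamma>0$ and $N\ge2$, the equality $E_N=E_1-2(N-1)$ holds if and only if $m\le1$.
\end{theorem}

\begin{proof}
For $m>1$, Theorem 1 gives $E_2<\Theta(0)=E_1-2$. Adding distant fermions makes (\ref{triv}) strict for all $N\ge2$.

For $m\le1$ we use convexity in the inverse masses, an idea familiar from Coulomb systems \cite{MRW}. Allow general hoppings $t_a,t_b$, and put
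\[
R(t_a,t_b)=H(t_a,t_b)+\sqrt{\gamma^2+4(t_a+t_b)^2}+2(N-1)t_a .
\]
We must show that $R(1,m)\ge0$. The pair energy depends only on $t_a+t_b$. So, with $\sigma=1+m$ and $\theta=2m/\sigma\le1$,
\begin{equation}\label{conv}
R(1,m)=\theta\,R(\sigma/2,\sigma/2)+(1-\theta)\,R(\sigma,0).
\end{equation}
When $t_b=0$, the $a$ fermions move freely in a one-site well. This well has exactly one level below the band, at $-\sqrt{\gamma^2+4\sigma^2}$. Hence $R(\sigma,0)\ge0$.

After rescaling, it remains to treat $t_a=t_b=1$, for which $g=\gamma/2$. The result is expected from the Bethe ansatz. To avoid assuming its completeness, we show that a suitable Bethe function, in the determinant form of McGuire and Edwards \cite{McG,Edw}, is positive.

Take $\zeta_0=1/r$, $\zeta_1=r$ and $r<\zeta_2<\dots<\zeta_N<1/r$. Let $\Psi$ be the determinant with columns $l=0,\dots,N$, whose first $N$ rows are
\[
\big(\zeta_l-\zeta_l^{-1}-g\sgn(x_i-y)\big)\zeta_l^{x_i},\qquad i=1,\dots,N,
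\]
and whose last row is $\zeta_l^y$. The value assigned to $\sgn0$ is immaterial, since changing it adds a multiple of the last row.

With the signs held fixed, $\Psi$ solves the free equation with energy $E=-\sum_l(\zeta_l+\zeta_l^{-1})$. This verifies $H\Psi=E\Psi$ when no $x_i$ equals $y$. If $x_i=y$, hold the $i$th sign at $0$. The four hops of $x_i$ and $y$ change that sign. Together they add to the sum over neighbours $-2g$ times the determinant with $i$th row $\zeta_l^{y+1}-\zeta_l^{y-1}$, which is $\Psi$ itself. Since $2g=\gamma$, this cancels the interaction, and $H\Psi=E\Psi$ everywhere.

To find the sign of $\Psi$, translate to $y=0$ and take $\sgn0=1$. Subtract column $1$ from the others and expand along the last row. Up to a constant, $\Psi=\det[\phi_l(x_i)]_{i,l=1}^N$, with $\phi_1(x)=r^{|x|}$ and
\[
\phi_l(x)=(\zeta_l-\zeta_l^{-1}-g\sgn x)\zeta_l^x+2g\,\mathbf 1_{x\ge0}\,r^x,\qquad l\ge2 .
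\]
Direct substitution gives
\[
\frac{\phi_l(v+1)}{\phi_1(v+1)}-\frac{\phi_l(v)}{\phi_1(v)}
=(\zeta_l-r)(\zeta_l-r^{-1})\,r^{-|v|}\big(\zeta_l^{v-1}+\alpha_v\zeta_l^v\big),
\]
where $\alpha_v=1/r$ for $v\ge0$ and $\alpha_v=r$ for $v<0$. Divide row $i$ by $\phi_1(x_i)$ and take differences of consecutive rows. In the ordered sector, $\Psi$ becomes a nonzero constant times
\[
\prod_{i=1}^N r^{|x_i|}\sum_{x_i\le v_i<x_{i+1}}\ \prod_{i=1}^{N-1}r^{-|v_i|}\,
\det\big[\zeta_{l+1}^{v_i-1}+\alpha_{v_i}\zeta_{l+1}^{v_i}\big]_{i,l=1}^{N-1}.
\]
Expanding the rows gives a positive combination of generalized Vandermonde determinants with nondecreasing exponents. All are nonnegative, and the one with exponents $v_i$ is positive. We may thus take $\Psi>0$ in the ordered sector.

Apply (\ref{ims}) to $H-E$, with $F$ real and of finite support. The first term vanishes and the second is nonnegative, so $H\ge E$. Letting $\zeta_2,\dots,\zeta_N\to1$ gives $H\ge-\sqrt{\gamma^2+16}-2(N-1)$.
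\end{proof}

\section{Trapping of three fermions by a weak defect}

We now break the translational symmetry and take $N=2$. A superscript $0$ refers to the homogeneous chain with coupling $\gamma>0$.

\subsection{Localization of the trion}

For $m>1$, the trion has binding energy $\Delta=E_1^0-2-E_2^0>0$. Consider $H=H^0+W$, with
\[
W=-\sum_j\delta_j\,a_j^\dag a_jb_j^\dag b_j-\alpha(b_\ell^\dag b_{\ell'}+b_{\ell'}^\dag b_\ell),
\qquad \delta_j\ge0,\quad\alpha\ge0,
\]
where only finitely many $\delta_j$ are nonzero. The first term describes impurities. The second is the additional $b$ bond used in \cite{EP} for a twist or a bend, taken with the sign of the other hopping terms.

\begin{theorem}
Let $m>1$ and $0<\max_j\delta_j+\alpha<\Delta$. Then $E_2$ is an isolated eigenvalue of $H$, and $E_2<E_2^0<E_1-2$. The ground state is thus a trion localized at the defect.
\end{theorem}

\begin{proof}
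There is only one $b$ fermion, so $\|W\|\le\max_j\delta_j+\alpha<\Delta$ for any $N$. In particular $E_1-2>E_2^0$.

Choose $c$ with $E_2^0+\|W\|<c<E_1^0-2$, and let $\Pi$ be the spectral projection of $H^0$ for $(-\infty,c]$. Let $f$ be a continuous function equal to one on this interval and vanishing above some $c'<E_1^0-2$. Since $\Theta(K)\ge E_1^0-2$, the operator $f(H_K^0)$ has finite rank, and it is norm continuous in $K$. Consequently $\mathbf 1_{y=j}f(H^0)$ is compact for each $j$, and so is $W\Pi$. Up to a compact operator, $H$ therefore equals
\[
\Pi H^0\Pi+(1-\Pi)H(1-\Pi),
\]
which is at least $E_2^0$. The spectrum of $H$ below $E_2^0$ is discrete.

Taking absolute values in the ordered sector shows that $E_2^0$ is attained at $K=0$. By Theorem 1 and the Perron--Frobenius theorem, it has a strictly positive eigenfunction $\Psi_0$, square summable in the relative coordinates. Use $e^{-\varepsilon|y|}\Psi_0$ as an unnormalized trial function. By (\ref{ims}), the form of $H^0-E_2^0$ on it is $O(\varepsilon)$. The form of $W$ tends to a strictly negative limit. Hence $E_2<E_2^0$.
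\end{proof}

\subsection{Escape of the third fermion}

For light majority fermions, a weak impurity cannot hold the third particle.

\begin{theorem}
For every $m<1$ and $\gamma>0$ there is $\delta>0$ such that $E_2=E_1-2$ whenever $\sup_j|\gamma_j-\gamma|\le\delta$.
\end{theorem}

\begin{proof}
Assume $\delta\le\gamma/2$ and put $\mu=-E_1-2-2m$. Define $\gamma'$ by $1/\gamma'=G(0,\mu)$. The homogeneous chain with coupling $\gamma'$ has the same $E_1$, so $|\gamma'-\gamma|\le\delta$ by monotonicity. Thus $\mu$ stays in a compact subset of $(0,\infty)$. Below, $c,C,a$ denote positive constants depending only on $\gamma$ and $m$.

By (\ref{BS}), we must show that $\mathcal F=\Gamma^{-1}-D+X\ge0$. This operator acts on functions $\chi(y,z)$, where $y+z$ is the position of the unpaired fermion. The free resolvent decays exponentially, and hence
\begin{equation}\label{decay}
\begin{aligned}
|D(y,z;y',z')|&\le Ce^{-a(|y-y'|+|z-z'|)},\\
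|X(y,z;y',z')|&\le Ce^{-a(|y-y'|+|z|+|z'|)} .
\end{aligned}
\end{equation}
The multiplier $\omega=\omega(p)$ is the negative discrete Laplacian in $z$. Write $\|\chi\|_*^2=\sum|\chi|^2/(1+|z|)^2$. Hardy's inequality gives
\begin{equation}\label{hardy}
c\|\chi\|_*^2\le\langle\chi,\omega\chi\rangle+\sum_y|\chi(y,0)|^2 .
\end{equation}

\emph{Large distances.} By (\ref{BS}) for $N=1$, we have $\Gamma^{-1}\ge G$, where $G$ acts on the position of the pair. Also
\begin{equation}\label{M}
M(p):=G(K-p,\mu)-D(p)=\omega(p)\int\frac{dq}{A\,(A-\omega(p))}\ge c\,\omega(p).
\end{equation}
With (\ref{decay}), this gives $\mathcal F\ge c\,\omega-Ce^{-a|z|}$. By (\ref{hardy}), there is an $L$ such that
\begin{equation}\label{far}
\langle\chi,\mathcal F\chi\rangle\ge c\|\chi\|_*^2\qquad\text{if $\chi=0$ for $|z|\le L$.}
\end{equation}

\emph{Short distances.} Decompose the hoppings as in (\ref{conv}), keeping $\mu$ fixed. Convexity of $1/x$ gives $\mathcal K\le\theta\mathcal K_{\rm eq}+(1-\theta)\mathcal K_{\rm st}$, where the two operators belong to equal hoppings and to a static $b$ fermion. Now $\theta<1$. Theorem 2 and (\ref{BS}) give $\mathcal K_{\rm eq}\le1/\gamma'$.

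In the static case, $1/\gamma'-D_{\rm st}\ge c\,\omega$, and
\[
X_{\rm st}(p,q)=\frac1{\mu+\sigma\omega(p)+\sigma\omega(q)}
\]
is a positive semidefinite Cauchy kernel. It therefore dominates its rank-one part $X_{\rm st}(p,0)X_{\rm st}(0,q)/X_{\rm st}(0,0)$. This part is $|v\rangle\langle v|/\mu$, with $v(p)=\mu/(\mu+\sigma\omega(p))$. As a function of $z$, $v$ decays exponentially and has sum one. For each $y$, it follows that
\[
|\chi(y,0)|^2\le C|\langle v,\chi(y,\cdot)\rangle|^2+C\langle\chi(y,\cdot),\omega\chi(y,\cdot)\rangle .
\]
Using (\ref{hardy}) and $\Gamma^{-1}\ge1/\gamma'-C\delta$, we obtain for all $\chi$
\begin{equation}\label{near}
\langle\chi,\mathcal F\chi\rangle\ge c\|\chi\|_*^2-C\delta\|\chi\|^2 .
\end{equation}

\emph{Joining the two regions.} Put $J_1=\cos\vartheta$ and $J_2=\sin\vartheta$, with
\[
\vartheta(z)=\min\Big\{\frac\pi2,\ \eta\max\Big(0,\ln\frac{1+|z|}{1+L}\Big)\Big\}.
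\]
Then $J_2=0$ for $|z|\le L$, and $J_1=0$ for $|z|$ larger than some $L'(\eta)$. The kernel of $\mathcal F-\sum_iJ_i\mathcal FJ_i$ is that of $\mathcal F$ multiplied by
\[
\frac12\sum_i\big(J_i(z)-J_i(z')\big)^2\le\eta^2\,\frac{(1+|z-z'|)^4}{(1+|z|)^2}.
\]
By (\ref{decay}) and the Schur test, its form is bounded by $C\eta^2\|\chi\|_*^2$. Applying (\ref{near}) to $J_1\chi$ and (\ref{far}) to $J_2\chi$ gives
\[
\langle\chi,\mathcal F\chi\rangle\ge\big[c-C\eta^2-C\delta(1+L')^2\big]\|\chi\|_*^2 .
\]
The bracket is positive if we choose first $\eta$ and then $\delta$ small enough.
\end{proof}

\section{More quanta and impurities of any strength}

When the $a$ fermions are sufficiently light, we need no assumption on their number or on the profile $\gamma_j$.

\begin{theorem}
Let $\gamma_j\ge0$ be any bounded sequence, and let $\mu_1=-E_1-2-2m$. Suppose that $m\le1/2$, or that $\mu_1>0$ and
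\begin{equation}\label{mstar}
m\le m_*(\mu_1),\qquad m_*(\mu)=\frac2{3(1+16/\mu)^2-1}.
\end{equation}
Then $E_N=E_1-2(N-1)$ for every $N$.
\end{theorem}

The function $m_*$ increases to one. A pair placed on a single site shows that $\mu_1\ge\sup_j\gamma_j-2-2m$. So (\ref{mstar}) covers every $m<1$ once one site is attractive enough.

The proof rests on an inequality in which the $\gamma_j$ do not appear. It says that the kinetic energy of the unpaired fermion outweighs the exchange term. Let $X$ and $M$ be defined by (\ref{DX}) and the equality in (\ref{M}).

\begin{lemma}
Let $\mu>0$. If $m\le1/2$ or $m\le m_*(\mu)$, then $M+X\ge0$ for every $K$.
\end{lemma}

\begin{proof}
Write $A=A_0+A_1$, where $A_0(p,q)=h(p)+h(q)$ and
\begin{align*}
h(p)&=\tfrac12\mu+\omega(p)+m\omega(K-p)-\tfrac12m\omega(K),\\
A_1(p,q)&=-2m\,\mathrm{Re}\big[e^{iK}(e^{-ip}-1)(e^{-iq}-1)\big].
\end{align*}
Since $\omega(K)\le2\omega(p)+2\omega(K-p)$ and $m\le1$, we have $h\ge\mu/2$. Thus
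\[
\frac1{A_0}=\int_0^\infty e^{-\tau h(p)}e^{-\tau h(q)}\,d\tau
\]
is a positive semidefinite kernel. As $1/A=1/A_0-A_1/(AA_0)$, it suffices to prove
\begin{equation}\label{goal}
\iint\frac{A_1}{AA_0}\,\bar\chi(p)\chi(q)\le\langle\chi,M\chi\rangle .
\end{equation}
Put $s=\sqrt{\omega(p)\omega(q)}$, so that $|A_1|\le2ms$.

Suppose first that $m\le1/2$. Then $|A_1|\le s$ and $A_0\ge A-s>0$. Symmetrize (\ref{M}) in $p$ and $q$, and use the inequality of the arithmetic and geometric means:
\[
\langle\chi,M\chi\rangle\ge
\iint\frac{s\,|\chi(p)\chi(q)|}{A\sqrt{(A-\omega(p))(A-\omega(q))}}
\ge\iint\frac{s\,|\chi(p)\chi(q)|}{A(A-s)} .
\]
This proves (\ref{goal}).

For the second case, let $a_-=(\mu+16)^{-2}$, $a_+=\mu^{-2}$ and $I=\langle\chi,\omega\chi\rangle$. Both $A$ and $A_0$ lie in $[\mu,\mu+16]$, and $\langle\chi,M\chi\rangle\ge a_-I$. Define $d_\pm=\int(e^{\pm ip}-1)\chi(p)\,dp$. These are the differences of $\chi$ across the two bonds adjacent to $z=0$, so $|d_+|^2+|d_-|^2\le I$. Therefore
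\[
\iint A_1\,\bar\chi(p)\chi(q)=-2m\,\mathrm{Re}\,(e^{iK}\bar d_+d_-)\le mI .
\]
Replace $1/(AA_0)$ in (\ref{goal}) by $(a_++a_-)/2$. By the Schwarz inequality, the error is at most $m(a_+-a_-)I$. The left side of (\ref{goal}) is then at most $\frac12m(3a_+-a_-)I$, which does not exceed $a_-I$ when $m\le m_*(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem 5]
Take any $\mu>\mu_1$. We reduce the problem to three bodies by freezing the other momenta, as in the stability theory of $N+1$ fermions with point interactions \cite{CDFMT,MS}.

Let $p_1,\dots,p_{N-1}$ be the unpaired momenta, $Q=K-\sum_ip_i$ and $S=\sum_i\omega(p_i)$. The anticommutation relations give
\[
\langle\chi,\mathcal K\chi\rangle=\int G(Q,\mu+S)|\chi|^2
-(N-1)\int d\mathbf k\,\big\langle\chi(\cdot,\mathbf k),X'\chi(\cdot,\mathbf k)\big\rangle .
\]
Here $\mathbf k=(p_2,\dots,p_{N-1})$. The prime indicates that $K$ and $\mu$ are replaced by $K-\sum_{i\ge2}p_i$ and $\mu+\sum_{i\ge2}\omega(p_i)$.

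Since $G$ is convex in its second argument,
\[
G(Q,\mu)-G(Q,\mu+S)\ge\sum_{i}\big[G(Q,\mu+S-\omega(p_i))-G(Q,\mu+S)\big].
\]
The term $i=1$ is $M'(p_1)$, and all $N-1$ terms have the same integral against the symmetric function $|\chi|^2$. Lemma 1, applied at each $\mathbf k$, now yields $\mathcal K\le G(Q,\mu)$.

The right side is the operator $\mathcal K$ of the two-body problem, acting only on the position of the pair. Because $\mu>\mu_1$, it satisfies $\Gamma^{1/2}G\,\Gamma^{1/2}\le1$. Hence $E_N\ge-2N-2m-\mu$ by (\ref{BS}). Let $\mu\downarrow\mu_1$ and use (\ref{triv}).
\end{proof}

Theorem 5 includes the case $m_e=0.2$, $\gamma=4$, $\gamma_{imp}=5$ computed in \cite{EP}. On the infinite chain, the third fermion in that example has zero binding energy. The same holds for any number of additional $a$ fermions.

\section{Conclusions}

We have shown that the composition of a fermionic quantum breather depends sharply on the mass ratio. Heavy majority fermions form a trion at every coupling and every momentum, because the determinant (\ref{det}) has the sign of $1-m_e^2$. A weak attractive defect localizes this trion as a whole. For $m_e\le1$, the homogeneous ground state binds only the pair, for any number of majority fermions. The third fermion remains unbound in the presence of weak impurities if $m_e<1$. All additional fermions remain unbound for arbitrary impurities if $m_e\le1/2$, and for sufficiently deep impurities if $m_e<1$.

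Some cases remain open. We have not decided whether an impurity can bind a third fermion at exactly $m_e=1$, or at intermediate strength for $1/2<m_e<1$. Theorem 2 concerns the ground state, and does not exclude light-majority trions at nonzero momentum. Our methods also use the fact that there is a single $b$ fermion, so they do not determine how many pairs a defect can hold.

\end{document}
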